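# Rate theory of reversals in two-dimensional confined truncated Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frequency of reversals of the large-scale circulation is derived for the truncated Euler equation in a square, without assuming ergodicity. Sign changes of the circulation follow an explicit law, valid both near their threshold and for a large number $N$ of modes. Complete reversals follow a different law. Near threshold, their frequency is an explicit phase-space factor times the mean linear growth rate of the steady dipoles. This growth rate is positive for 10 modes and vanishes for the minimal 13-mode model. For large $N$, an approximate Casimir invariant makes complete reversals rarer than sign changes by a factor of order at least $\sqrt N$, an effect that the distribution of the circulation does not reveal.

---

A two-dimensional flow in a box accumulates energy in its gravest mode [1]. The resulting circulation reverses at random times, both in laboratory experiments [2] and in Navier–Stokes simulations [3]. The reversals become rare when friction is reduced.

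Shukla, Fauve and Brachet [4] found the same behavior in the truncated Euler equation (TEE), with the enstrophy-to-energy ratio $k_c^2$ as control parameter. They estimated the microcanonical probability density function (PDF) of the circulation by steepest descent and showed that reversals are impossible for $k_c^2<5$. They also fitted the measured waiting time by $(k_c-k_c^*)^{-1}$, with $k_c^*\simeq4.06$. The approach was extended to shear flows in [5] and is reviewed in [6]. Related equilibrium distributions appear in [7,8]. The sharpest result near threshold is due to van Kan, Alexakis and Brachet [9], who showed that the PDF at zero circulation scales as $(k_c^2-5)^{(N-5)/2}$.

These calculations are static. They tell how much phase space lies near zero circulation, but not how often a trajectory goes through this bottleneck, nor whether it then turns back. In this Letter we address both questions from the equations of motion. We use Rice's crossing formula [10] and the variational principle of transition-state theory [11]. The appearance of a growth rate in a crossing rate is familiar for nondegenerate saddles [12]. Here the saddle is a circle of steady flows with additional neutral directions, and it need not be unstable at all.

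We consider the free-slip square $(0,\pi)^2$. The modes $\phi_{mn}=\sin mx\sin ny$ have eigenvalues $\lambda=m^2+n^2$ and are orthonormal for $\langle f,g\rangle=4\pi^{-2}\int fg$. Let $P$ project on the $N\ge10$ modes with $\lambda\le k_{\max}^2$. With $\psi=\sum\psi_j\phi_j$ and $\omega=-\nabla^2\psi$, the TEE is

$$\partial_t\omega=P\{\psi,\omega\},\qquad \{f,g\}=f_xg_y-f_yg_x. \tag{1}$$

It conserves $E=\sum\lambda_j\psi_j^2$, $\Omega=\sum\lambda_j^2\psi_j^2$ and phase-space volume [13]. The microcanonical measure $\mu\propto\delta(E-1)\,\delta(\Omega-k_c^2)$ is therefore invariant. For other energies, all frequencies are multiplied by $\sqrt E$. We take $5<k_c^2<\max\lambda_j$ and write

$$z=\sqrt2\,\psi_{11},\qquad \varepsilon=k_c^2-5,\qquad d=N-3,\qquad \sigma=\varepsilon/d .$$

Let $\nu_0$ be the mean number of *sign changes* of $z$ per unit time under $\mu$. For $h>0$, let $\nu_h$ be the mean number per unit time of *complete reversals*, that is, passages from $z\ge h$ to $z\le-h$ or back. By the ergodic theorem, these are the $\mu$-averages of the long-time frequencies of individual trajectories. If the flow is ergodic, their inverses are the mean waiting times.

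Both are measured by the factor

$$\Lambda=\sqrt3\,\frac{V_{d-1}}{V_d}\,\frac{\Pi}{I}\,\frac{\varepsilon^{(N-4)/2}}{(3+\varepsilon)^{(N-3)/2}},\qquad 
\Pi=\prod_{\lambda_j>5}\sqrt{\frac{\lambda_j-2}{\lambda_j-5}}. \tag{2}$$

Here $V_d$ is the volume of the unit ball of $\mathbb R^d$. The normalization integral $I$ is given in Eq. (S1) of the Supplemental Material (SM). It has a finite positive limit as $\varepsilon\to0$, and tends to 1 as $N\to\infty$ at fixed $\varepsilon$. We prove three results.

**(I) Sign changes.** Uniformly in $N$ and $\varepsilon$,

$$\nu_0=\Lambda\left[\gamma_0+O(\sqrt\sigma+\sigma\ln N)\right],\qquad \gamma_0=\sqrt{3/260}. \tag{3}$$

Thus $\nu_0\propto\varepsilon^{(N-4)/2}$ at threshold. At fixed $k_c$ and large $N$, Eq. (3) becomes an Arrhenius law in the number of modes,

$$\nu_0\sim \frac{C_*}{\sqrt{k_c^2-5}}\;N^{\frac12+\frac{3\pi}8}\left(\frac{k_c^2-5}{k_c^2-2}\right)^{(N-3)/2}, \tag{4}$$

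where $C_*>0$ is an absolute constant.

**(II) Complete reversals near threshold.** The dipoles $\Psi_\theta=\cos\theta\,\phi_{12}+\sin\theta\,\phi_{21}$ are steady solutions of Eq. (1). Let $\gamma(\theta)\ge0$ be the linear growth rate at unit energy, and let an overbar denote the average over $\theta$. For every truncation,

$$\limsup_{\varepsilon\to0}\frac{\nu_h}{\Lambda}\le\bar\gamma\quad\text{for all }h>0,\qquad 
\lim_{h\to0}\,\liminf_{\varepsilon\to0}\frac{\nu_h}{\Lambda}=\bar\gamma . \tag{5}$$

The ratio of complete reversals to sign changes therefore tends to $\bar\gamma/\gamma_0$.

**(III) Complete reversals for many modes.** There are constants $N_0$ and $c>0$, and for each $\ell$ a constant $C_\ell$, such that for $N\ge N_0$, $\sigma\le1/\ln^2N$ and $h>0$,

$$\frac{\nu_h}{\nu_0}\le C_\ell\left[\sqrt\sigma+N^{-\ell}+\frac{\sqrt N}{h}\,e^{-ch^2/\sigma}\right]. \tag{6}$$

In particular, $\nu_h/\nu_0=O(N^{-1/2})$ for any fixed $k_c>\sqrt5$ and $h>0$.

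To derive these laws we separate the dipole from the other modes, $\psi=A\Psi_\theta/\sqrt5+\psi'$ with $A\ge0$. For $\lambda_j\neq5$ we set

$$\zeta_j=w_j\omega_j,\qquad w_j=\sqrt{|\lambda_j-5|/\lambda_j}.$$

Let $\xi=(\xi_0,\xi')$ collect the $\zeta_j$ with $m+n$ even, where $\xi_0=\zeta_{11}=\sqrt3z$. Let $\eta$ collect those with $m+n$ odd. With $G=\mathrm{diag}(1,-1,\dots,-1)$, the two conservation laws read

$$|\eta|^2-\xi\cdot G\xi=\varepsilon,\qquad A^2=1-\sum_j\frac{\zeta_j^2}{|\lambda_j-5|}. \tag{7}$$

Integrating over $A^2$ gives

$$d\mu=\frac1Z\,\frac{d\theta}{2\pi}\;\delta\big(|\eta|^2-\xi\cdot G\xi-\varepsilon\big)\,\mathbf 1_{A^2>0}\;d\xi\,d\eta . \tag{8}$$

Apart from the indicator, this measure is invariant under Lorentz transformations of $\xi$.

The field $q=\omega-5\psi$ has no dipole component, and $\{\psi,\omega\}=\{\psi,q\}$. The bracket with $\Psi_\theta$ is antisymmetric and exchanges even and odd modes. Equation (1) thus gives

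$$\dot\xi=A\,B\eta+O(|\zeta|^2),\qquad \dot\eta=A\,B^{T}G\xi+O(|\zeta|^2), \tag{9}$$

where the remainders are the quadratic forms $w_j\langle\phi_j,\{\psi',\omega'\}\rangle$ and

$$B_{jk}(\theta)=5^{-1/2}\,w_jw_k\,\langle\phi_j,\{\Psi_\theta,\phi_k\}\rangle .$$

Moreover, $\dot\theta=O(|\zeta|)$ for small $\zeta$.

The row $B_0$ of the mode $(1,1)$ involves only the modes $(2,3)$ and $(3,2)$, and $|B_0|=\gamma_0$ for all $\theta$ (SM, part D). The symmetric matrix $B^TGB$ is $B_0^TB_0$ minus a positive semidefinite matrix. It therefore has at most one positive eigenvalue, which is simple. By Eq. (9), this eigenvalue is $\gamma^2$, and $\gamma=0$ if there is none.

We now count crossings of the surfaces $\Phi=n(\theta)\cdot\xi=0$. Here $n=(n_0,n')$ is smooth, periodic and *unit timelike*, meaning $n\cdot Gn=1$ and $n_0>0$. Since $\mu$ is invariant, the mean number of crossings per unit time is $F[n]=\int\delta(\Phi)|\dot\Phi|\,d\mu$. Trajectories that touch the surface tangentially form a null set by Sard's theorem. So do those that meet the codimension-two set $A=0$.

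At fixed $\theta$, a Lorentz transformation makes $\Phi$ the zeroth coordinate of $\xi$. The remaining $d$ coordinates $u$, which include $\eta$, satisfy $|u|^2=\varepsilon+\Phi^2$. Let $\mathbb E$ be the uniform average over the sphere $|u|^2=\varepsilon$. Since $\int\delta(|u|^2-\varepsilon)|u_1|\,du=V_{d-1}\varepsilon^{(d-1)/2}$, we obtain

$$F[n]=\Lambda\,\frac{\overline{\mathbb E\big(|\dot\Phi|\,\mathbf 1_{A^2>0}\big)}}{\mathbb E|u_1|},\qquad \Lambda=\frac{V_{d-1}\,\varepsilon^{(d-1)/2}}{Z}. \tag{10}$$

This $\Lambda$ equals the expression (2) (SM, part A). For fixed $N$ and $n$, Eq. (9) gives $\dot\Phi=B^Tn\cdot\eta+O(\varepsilon)$ on the surface, so that

$$F[n]=\Lambda\left[\,\overline{|B^Tn|}+O(\sqrt\varepsilon)\right]. \tag{11}$$

The choice $n=e_0=(1,0,\dots,0)$ counts sign changes and yields the leading term of Eq. (3). The error is estimated uniformly in $N$ in the SM, part B.

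Every other choice of $n$ bounds the number of complete reversals. During such a reversal, either $\Phi$ changes sign or the trajectory meets one of the caps $\{z=\pm h,\ \pm\Phi\le0\}$. Estimating the flux through the caps (SM, part B) gives

$$\nu_h\le F[n]+C\,\Lambda\,\frac{\sqrt N}{h}\left(1-\frac{3h^2}{\varepsilon\max_\theta n_0^2}\right)_+^{(d-1)/2}, \tag{12}$$

with an absolute constant $C$. The last term vanishes for small $\varepsilon$. The best surface is determined by the identity

$$\inf_{n\ \text{unit timelike}}|B^Tn|=\gamma . \tag{13}$$

To prove it, suppose first that $\gamma>0$, and let $e$ be a unit eigenvector of $B^TGB$ for $\gamma^2$. With the proper sign of $e$, the vector $n=GBe/\gamma$ is unit timelike and $B^Tn=\gamma e$. For any other unit timelike $n$, the reversed Cauchy–Schwarz inequality gives $|B^Tn|\ge|n\cdot Be|\ge\gamma$.

If $\gamma=0$, the range of $B$ misses the open convex cone $\xi_0>|\xi'|$. By separation, there is $n\ne0$ with $B^Tn=0$ and $n_0\ge|n'|$. For $\tau>0$, the vector $n+\tau e_0$ has Lorentz norm at least $\sqrt{2\tau n_0}$, while $|B^T(n+\tau e_0)|=\tau\gamma_0$. Normalizing and letting $\tau\to0$ proves Eq. (13).

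Given $\delta>0$, each angle therefore has a neighborhood on which one constant unit timelike vector satisfies $|B^Tn|<\gamma+\delta$. We glue these vectors with a partition of unity. Convexity preserves the inequality. The glued vector has Lorentz norm at least 1, so normalizing it preserves the inequality too. Equations (11) and (12) then give the upper bound in Eq. (5).

For the lower bound, we show in the SM, part C, that the nonlinear trajectories crossing the optimal surface do go from $z=-h$ to $z=h$ or back, with $h$ independent of $\varepsilon$. The exceptions carry an arbitrarily small part of the flux.

The smallest models already display both alternatives (SM, part D). For $N=10$, $\gamma(\theta)>0$ whenever $\sin4\theta\ne0$. For small fixed $h$, $\nu_h$ is then bounded above and below by positive multiples of $\varepsilon^3$. A set of initial conditions of positive measure thus reverses completely infinitely often, for all small $\varepsilon>0$. In this model the threshold $k_c^2=5$ is dynamically sharp.

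For the 13-mode model of Refs. [4,9], the combination

$$\omega_{11}+\tfrac17(\omega_{13}+\omega_{31})+\tfrac19\,\omega_{33} \tag{14}$$

is conserved by the linearized flow about every dipole, and its coefficient vector is timelike. Hence $\gamma\equiv0$, and Eqs. (11) and (12) give $\nu_h=O(\varepsilon^5)$. In this model the PDF at zero scales as $\varepsilon^4$, sign changes scale as $\varepsilon^{9/2}$, and complete reversals are rarer than either estimate.

For large $N$, the role of (14) is played by the Casimir invariants of the Euler equation. For any even function $\mathcal F$, the field $f=\mathcal F(\Psi_\theta)$ contains only even modes and satisfies $\{\Psi_\theta,f\}=0$. The quantity $\langle f,\omega\rangle$ is then conserved by the linearized flow, up to the truncation error. Its coefficient vector is timelike if $f_{11}>0$ and

$$\mathcal Q(f)=\sum_{m+n\ \text{even}}\frac{\lambda}{\lambda-5}\,f_{mn}^2<0 . \tag{15}$$

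This is an energy–Casimir condition of the type introduced by Arnold [14]. Related constraints govern the competition between monopoles and dipoles at fixed circulation [15] and the stability of the dipole in a disk [16].

We prove in the SM, part E, that $f=\frac32+\Psi_\theta^2$ satisfies (15) for every $\theta$. On the corresponding surface, $\dot\Phi$ is of order $\sigma$ up to the truncation error, whereas $\dot z$ is of order $\sqrt\sigma$ on $z=0$. This gives Eq. (6) (SM, part F). It also shows that $\gamma$ decays faster than any power of $N$.

Two consequences follow for the interpretation of simulations. First, $\nu_0>0$ throughout $5<k_c^2<\max\lambda_j$ (SM, part A). Sign changes therefore do not stop at any $k_c^*>\sqrt5$, although Eq. (4) can make them too rare to observe. Second, for large $N$ almost all sign changes are followed by a return to the original side. The measured waiting time thus depends on how a reversal is defined, by a factor that diverges with $N$.

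These results concern microcanonical averages for the TEE and do not establish ergodicity. For $N=13$ and for large $N$ we obtain only upper bounds on $\nu_h$, and the true rates may be smaller still. Whether the same Casimir constraint slows reversals in forced Navier–Stokes flows remains open.

## Supplemental Material

We write $\|\cdot\|_\ell$ for the $L^\ell$ norm under $\mathbb E$. A negative power of $(t)_+$ is understood to be zero for $t\le0$. We use throughout

$$4\{\phi_{mn},\phi_{pq}\}=(mq-np)(\phi_{p+m,q+n}-\phi_{p-m,q-n})+(mq+np)(\phi_{p-m,q+n}-\phi_{p+m,q-n}). \tag{S0}$$

### A. Normalization

Let $r_j=\sqrt{\lambda_j}\,\psi_j$ and $\mathcal V=\int\delta(E-1)\,\delta(\Omega-k_c^2)\,dr$. The change of variables leading to Eq. (8) gives

$$\mathcal V=\frac{\pi Z}{\sqrt3}\prod_{\lambda_j>5}(\lambda_j-5)^{-1/2}.$$

Alternatively, the constraint $\Omega-2E=W:=3+\varepsilon$ does not involve $z$. For the other modes, put $r_j=v_j\sqrt{W/(\lambda_j-2)}$, with $v$ on the unit sphere of $\mathbb R^{d+2}$. Integration over $z$ gives

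$$\mathcal V=\frac{\pi V_dW^{d/2}I}{3}\prod_{\lambda_j>5}(\lambda_j-2)^{-1/2},$$

where

$$I=\mathbb E_v\,(1-S)_+^{-1/2},\qquad S=W\sum_{j\ne(1,1)}\frac{v_j^2}{\lambda_j-2}. \tag{S1}$$

Hence $Z=V_dW^{d/2}I/(\sqrt3\,\Pi)$, which proves Eq. (2).

We need a bound on small denominators. Let $v$ be uniform on the unit sphere of $\mathbb R^D$, $D\ge7$, and let $R=\alpha(v_1^2+v_2^2)+\alpha'(v_3^2+v_4^2)+R'(v_5,\dots,v_D)$. Given $v_5,\dots,v_D$, the variable $R$ is uniform on an interval of length $|\alpha-\alpha'|\varrho$, where $\varrho=v_1^2+\dots+v_4^2$. Since $\mathbb E\varrho^{-1}=(D-2)/2$,

$$\mathbb E(1-R)_+^{-3/4}\le4\left(D/|\alpha-\alpha'|\right)^{3/4}. \tag{S2}$$

We apply this to $S$, using the pairs of modes with $\lambda=13$ and $\lambda=17$. At fixed $N$ it gives uniform integrability, so $I$ is continuous at $\varepsilon=0$. There $I\ge1$, because $S<1$ almost surely.

At fixed $\varepsilon$, we have $\|S\|_\ell\le C_\ell N^{-1}\ln N$. The event $S>1/2$ thus has probability smaller than any power of $1/N$. By (S2) and Hölder's inequality, its contribution to $I$ vanishes, and $I\to1$.

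The number of modes with $\lambda\le K^2$ is $\pi K^2/4+O(K)$. Partial summation gives

$$\ln\Pi=\tfrac32\sum_j\lambda_j^{-1}+\text{const}+o(1)=\tfrac{3\pi}8\ln N+\text{const}+o(1).$$

Together with $V_{d-1}/V_d\sim\sqrt{d/2\pi}$, this shows that Eq. (3) implies Eq. (4).

Finally, on $z=0$ the microcanonical weight is invariant under a sign change of any one amplitude. The derivative $\dot z$ is a nonzero quadratic form without diagonal terms, so its mean square is a sum of positive terms. Hence $\nu_0>0$.

### B. Estimates uniform in $N$

*Moments.* Write $u=\sqrt\varepsilon\,g/|g|$ with $g$ standard Gaussian, so that $|g|$ is independent of $u$. A homogeneous polynomial $H$ of degree $k\ge1$ then satisfies $\|H(u)\|_\ell\le\sigma^{k/2}\|H(g)\|_\ell$ for $\ell\ge2$. Also, $\mathbb E|u_1|\ge c\sqrt\sigma$.

On $\Phi=0$ we have $\zeta=Lu$, where $LL^T-\mathrm{Id}$ has rank at most two and norm at most $4n_0^2$. Gaussian moment bounds give, for any vector $b$ and any matrix $M$ with zero diagonal,

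$$\|b\cdot\zeta\|_\ell\le C\sqrt\sigma\,|b|,\qquad\|\zeta\cdot M\zeta\|_\ell\le C\sigma\|M\|_{\rm HS},\qquad\|1-A^2\|_\ell\le C\sigma\ln N. \tag{S3}$$

Here $\|M\|_{\rm HS}$ is the Hilbert–Schmidt norm, and $C$ depends only on $\ell$ and on a bound for $n_0$. The last estimate follows from Eq. (7) and $\sum|\lambda_j-5|^{-1}=O(\ln N)$.

*Nonlinear terms.* Let $k_j=\sqrt{\lambda_j}$. We have

$$R_i:=\langle\phi_i,\{\psi',\omega'\}\rangle=\tfrac12\sum_{j,l}(\lambda_l-\lambda_j)\langle\phi_i,\{\phi_j,\phi_l\}\rangle\,\psi_j\psi_l .$$

By (S0), at most four $l$ contribute for each $j$. They satisfy $|k_l-k_j|\le k_i$, and the bracket coefficient is at most $Ck_ik_j$. Since $|\psi_j|\le C|\zeta_j|/\lambda_j$, the matrix of $R_i$ in the variables $\zeta$ has zero diagonal and entries at most $Ck_i^5/k_j^2$. As $\sum k_j^{-4}<\infty$,

$$\|R_i\|_\ell\le C\sigma k_i^5. \tag{S4}$$

The same coefficient bounds, applied to the full $\psi$ with $i=(1,1)$, give $|\dot z|\le CE=C$ on the whole shell.

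*Proof of Eq. (3).* For $n=e_0$ we have $\dot\Phi=A\,B_0\eta+w_{11}R_{11}$. Using $|A\mathbf 1_{A^2>0}-1|\le1-A^2$, (S3) and (S4), we get

$$\mathbb E\big(|\dot\Phi|\mathbf 1_{A^2>0}\big)=\gamma_0\,\mathbb E|u_1|+O(\sigma+\sigma^{3/2}\ln N).$$

Substitution in Eq. (10) proves Eq. (3).

*Proof of Eq. (12).* On $z=h$, the vector $(\xi',\eta)$ lies on a sphere of radius $\rho=\sqrt{\varepsilon+3h^2}$, of total weight $\frac d2V_d\rho^{d-2}$. The condition $\Phi\le0$ requires its component in a fixed direction to exceed $t=\sqrt3\,hn_0/|n'|$. This cap is a fraction at most $(1-t^2/\rho^2)_+^{(d-1)/2}$ of the sphere.

Since $n_0^2-|n'|^2=1$, we have $\rho^2-t^2=\varepsilon-3h^2/|n'|^2$. The flux through the cap is therefore at most

$$\frac{C\,dV_d}{Zh}\left(\varepsilon-\frac{3h^2}{\max_\theta n_0^2}\right)_+^{(d-1)/2}.$$

The cap at $z=-h$ obeys the same bound. Equation (12) follows from $dV_d/V_{d-1}\le C\sqrt d$.

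### C. Lower bound in Eq. (5)

Fix $N$ and $0<\delta<1$, and let $K=\{\gamma\ge2\delta\}$ and $K'=\{\gamma\ge\delta\}$. Constants in this part may depend on $N$ and $\delta$, but not on $\varepsilon$.

Where $\gamma>0$ the eigenvalue is simple, so the vectors $e$ and $n$ that realize Eq. (13) are smooth in $\theta$. They satisfy $B^Tn=\gamma e$ and $Be=\gamma Gn$. Put

$$T=n\cdot\xi,\qquad X=e\cdot\eta,\qquad Y=T+X .$$

On $K'$, the relation $|u|^2=\varepsilon+T^2$ gives $|\zeta|^2\le C(T^2+\varepsilon)$. For small $T$ and $\varepsilon$, Eq. (9) then yields

$$|\dot T-\gamma X|+|\dot X-\gamma T|\le C(T^2+\varepsilon),\qquad|\dot\theta|\le C(|T|+\sqrt\varepsilon). \tag{S5}$$

Consider a trajectory starting from $T=0$, $\theta\in K$ and $\delta\sqrt\varepsilon\le X\le\sqrt\varepsilon$. We follow it in the region

$$\theta\in K',\qquad 0\le T\le2Y/3,\qquad\delta\sqrt\varepsilon\le Y\le Y_1 .$$

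There $C(T^2+\varepsilon)\le C(Y_1+\sqrt\varepsilon/\delta)Y$. This is at most $\gamma Y/20$ if the constant $Y_1$ and then $\varepsilon$ are small enough. Consequently,

$$\tfrac{19}{20}\gamma Y\le\dot Y\le\tfrac{21}{20}\gamma Y,\qquad \dot T\ge\tfrac{17}{60}\gamma Y\ge\tfrac14\dot Y .$$

On the boundary $T=2Y/3$, we have $\dot T\le\frac{23}{60}\gamma Y<\frac23\dot Y$, so the trajectory cannot leave there. Moreover $|\dot\theta|\le C\dot Y$, so $\theta$ moves by at most $CY_1$. It stays in the interior of $K'$ if $Y_1$ is small.

The trajectory therefore reaches $Y=Y_1$, while $T$ increases strictly to at least $(Y_1-\sqrt\varepsilon)/4\ge Y_1/5$. From $|\xi'|\le\sqrt\varepsilon+|\xi_0|$ and $|n'|<n_0$, we have

$$T\le n_0\left(2\max(\xi_0,0)+\sqrt\varepsilon\right).$$

Hence $z$ reaches a value $h_\delta>0$ that does not depend on $\varepsilon$.

The inequalities (S5) are invariant under $(T,t)\to(-T,-t)$. The same trajectory therefore came from $z\le-h_\delta$, with $T$ again strictly increasing. The symmetry $(T,X)\to(-T,-X)$ of (S5) covers the case $X\le-\delta\sqrt\varepsilon$.

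Every such crossing thus lies in a time interval that contains a complete reversal and on which $T$ is strictly monotone. Intervals belonging to distinct crossings cannot overlap, since $T$ would be monotone on their union and vanish twice. The flux of these crossings is given by Eq. (10), restricted to $\theta\in K$ and $|X|\ge\delta\sqrt\varepsilon$. For $h\le h_\delta$ we obtain

$$\liminf_{\varepsilon\to0}\nu_h/\Lambda\ge(1-\delta^2)^{(d-1)/2}\;\overline{\gamma\mathbf 1_K}.$$

Letting $\delta\to0$ completes the proof of Eq. (5).

### D. The 10- and 13-mode models

Put $a=\cos\theta$ and $b=\sin\theta$. On the modes with $\lambda\le20$, Eq. (S0) gives

$$\begin{aligned}
4P\{\Psi_\theta,\phi_{23}\}&=a(\phi_{11}-7\phi_{31})-8b\,\phi_{42},\\
4P\{\Psi_\theta,\phi_{32}\}&=-b(\phi_{11}-7\phi_{13})+8a\,\phi_{24},\\
4P\{\Psi_\theta,\phi_{14}\}&=-6a\,\phi_{22}+b(7\phi_{13}-9\phi_{33}),\\
4P\{\Psi_\theta,\phi_{41}\}&=6b\,\phi_{22}-a(7\phi_{31}-9\phi_{33}).
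\end{aligned} \tag{S6}$$

No other odd mode with $\lambda>5$ couples to $\phi_{11}$, for any truncation. Hence $|B_0|^2=\frac15\cdot\frac32\cdot\frac8{13}\cdot\frac1{16}=\frac3{260}$.

An even field $f$ defines the vector $n^f_j=f_j/w_j$. It satisfies $n^f\cdot\xi=\langle f,\omega\rangle$ and $n^f\cdot Gn^f=-\mathcal Q(Pf)$. For these two models, $B^Tn^f=0$ means that $f$ is orthogonal to the four fields (S6).

For $N=13$, the field $f=\phi_{11}+(\phi_{13}+\phi_{31})/7+\phi_{33}/9$ is orthogonal to all four, for every $\theta$. It has $-\mathcal Q(f)=\frac23-\frac4{49}-\frac2{117}>0$. This proves the statements about (14).

For $N=10$, the modes $\phi_{33}$, $\phi_{24}$ and $\phi_{42}$ are absent, and $B$ is a $4\times4$ matrix. If $ab\ne0$, orthogonality requires

$$7f_{13}=7f_{31}=f_{11},\qquad6af_{22}=bf_{11},\qquad6bf_{22}=af_{11}.$$

This forces $f=0$ unless $a^2=b^2$. For $\sin4\theta\neq0$, the matrix $B$ is therefore invertible. Then $B^TGB$ is congruent to $G$ and has a positive eigenvalue.

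### E. Proof of inequality (15)

Let $g=\Psi_\theta^2$, $f=\frac32+g$ and $s=\sin2\theta$. In this part, sine coefficients are given in units of $16/\pi^2$. The constant 1 has coefficients $1/(mn)$ for odd $m,n$.

In units of $4/\pi$, the one-dimensional sine coefficients are:

- $-2/[m(m^2-4)]$ for $\sin^2x$, with $m$ odd;
- $-8/[m(m^2-16)]$ for $\sin^22x$, with $m$ odd;
- $-4m/[(m^2-1)(m^2-9)]$ for $\sin x\sin2x$, with $m$ even.

It follows that

$$g_{11}=\tfrac{16}{45},\quad g_{22}=\tfrac{64s}{225},\quad g_{13}=\tfrac{16a^2}{63}-\tfrac{16b^2}{225},\quad g_{33}=-\tfrac{16}{315},$$

$$g_{24}=-\tfrac{128s}{1575},\quad g_{15}=-\tfrac{16a^2}{135}-\tfrac{16b^2}{1575}.$$

The coefficient $g_{nm}$ is obtained from $g_{mn}$ by exchanging $a$ and $b$. The spatial means of $\Psi_\theta^2$ and $\Psi_\theta^4$ are $\frac14$ and $\frac9{64}+\frac{3s^2}{128}$. Parseval's identity gives

$$\sum f_j^2=\tfrac{\pi^4}{64}\left(\tfrac{201}{64}+\tfrac{3s^2}{128}\right)=4.78008+0.03567s^2,$$

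$$\sum g_j^2=\tfrac{\pi^4}{64}\left(\tfrac{9}{64}+\tfrac{3s^2}{128}\right)=0.21403+0.03567s^2 .$$

The sums over the first six even shells are as follows. All decimals are accurate to $10^{-5}$.

| $\lambda$ | $5/(\lambda-5)$ | $\sum f_j^2$ | $\sum g_j^2$ |
|---|---|---|---|
| 2 | $-5/3$ | $3.44309$ | $0.12642$ |
| 8 | $5/3$ | $0.08091s^2$ | $0.08091s^2$ |
| 10 | $1$ | $0.75241-0.05284s^2$ | $0.06956-0.05284s^2$ |
| 18 | $5/13$ | $0.01343$ | $0.00258$ |
| 20 | $1/3$ | $0.01321s^2$ | $0.01321s^2$ |
| 26 | $5/21$ | $0.11694-0.00587s^2$ | $0.01415-0.00587s^2$ |

Define $\|f\|_*^2=\sum_{\lambda_j\ge32}5f_j^2/(\lambda_j-5)$. Since $\lambda/(\lambda-5)=1+5/(\lambda-5)$, the table gives

$$\mathcal Q(f)\le-0.1729+0.1208s^2+\|f\|_*^2\le-0.052+\|f\|_*^2 .$$

The six shells account for all of $\sum g_j^2$ except less than $0.0017$. Hence $\|g\|_*^2<\frac5{27}(0.0017)$, and $\|g\|_*<0.018$.

For the constant, we treat separately the modes with $m=1$ or $n=1$. Using $n^2(n^2-4)\ge(n^2-1)(n^2-9)$ and telescoping, we find $\sum_{n\ge7,\ \rm odd}[n^2(n^2-4)]^{-1}\le1/1152$. The remaining modes have $m,n\ge3$ and $\lambda\ge34$. Therefore

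$$\|1\|_*^2\le\frac{10}{1152}+\frac5{29}\left[\Big(\frac{\pi^2}8-1\Big)^2-\frac1{81}\right]<0.016 .$$

Thus $\|f\|_*^2\le(1.5\times0.127+0.018)^2<0.044$, and $\mathcal Q(f)<-0.008$ for all $\theta$.

### F. Proof of Eq. (6)

Let $\chi$ be smooth, even and nondecreasing in $|t|$, equal to 0 near 0 and to 1 for $|t|\ge1$. Put

$$f_\theta=\chi(\Psi_\theta/\delta)\left(\tfrac32+\Psi_\theta^2\right).$$

As $\delta\to0$, this field converges to $\frac32+\Psi_\theta^2$ in $L^2$, uniformly in $\theta$ by Dini's theorem. The form $\mathcal Q$ is continuous on $L^2$. We can therefore fix $\delta$ such that $\mathcal Q(f_\theta)\le-c<0$ for all $\theta$.

The field $f_\theta$ is invariant under the rotation of the square by $\pi$, so it contains only even modes. It is smooth and vanishes near the boundary. Its sine coefficients, and those of $\partial_\theta f_\theta$, thus decay faster than any power, uniformly in $\theta$.

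Truncation removes only positive terms from $\mathcal Q$, so $n^f\cdot Gn^f\ge c$ for every $N$. Also $f_{11}>0$, and $|n^f|$ is bounded. The normalized vector $n$ is therefore unit timelike, with $n_0$ bounded uniformly in $N$ and $\theta$. Up to a bounded normalization factor, $\Phi=\langle f_\theta,\omega\rangle$, and

$$\dot\Phi=A\,B^Tn^f\cdot\eta+\sum_if_iR_i+\dot\theta\,\langle\partial_\theta f_\theta,\omega\rangle, \tag{S7}$$

where the sum runs over the retained modes. We bound the three terms on $\Phi=0$.

Since $\{\Psi_\theta,f_\theta\}=0$,

$$(B^Tn^f)_k=5^{-1/2}w_k\,\langle\phi_k,\{\Psi_\theta,(1-P)f_\theta\}\rangle .$$

Hence $|B^Tn^f|\le C\|\nabla(1-P)f_\theta\|_{L^2}\le C_\ell N^{-\ell}$. By Eq. (13), the same bound holds for $\gamma$. By (S3), the first term of (S7) has mean modulus at most $C_\ell N^{-\ell}\sqrt\sigma$.

By (S4) and the decay of $f_i$, the second term has mean modulus at most $C\sigma$.

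For the third term, projecting Eq. (1) on $\phi_{12}$ and $\phi_{21}$ gives

$$|\dot\theta|\le C\sum_{i\in\{12,21\}}\Big(\big|\langle\phi_i,\{\Psi_\theta,q\}\rangle\big|+|R_i|/A\Big).$$

Both $\langle\phi_i,\{\Psi_\theta,q\}\rangle$ and $\langle\partial_\theta f_\theta,\omega\rangle$ are linear forms in $\zeta$ with bounded coefficient norm. It remains to control $1/A$.

We apply (S2) to the pairs $\lambda=13$ and $\lambda=17$, on which the Lorentz transformation does not act. This gives $\mathbb E(A^{-3/2}\mathbf 1_{A^2>0})\le C\sigma^{-3/4}$. By (S3) and $\sigma\ln N\le\sqrt\sigma$, the event $A^2<1/2$ has probability at most $C(\sigma\ln N)^8\le C\sigma^4$. Hölder's inequality then gives

$$\mathbb E\big(A^{-5/4}\mathbf 1_{A^2>0}\big)\le C+C\sigma^{-5/8}\sigma^{2/3}\le C .$$

A second use of Hölder's inequality, with exponents $(5/4,10,10)$, bounds the mean modulus of the third term by $C(\sigma+\sigma^{3/2})$.

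Equation (10) now yields $F[n]\le C_\ell\Lambda(\sqrt\sigma+N^{-\ell})$. The last term of Eq. (12) is at most $C\Lambda\sqrt N\,h^{-1}e^{-ch^2/\sigma}$. By Eq. (3), $\nu_0\ge\gamma_0\Lambda/2$ for $N\ge N_0$ and $\sigma\le1/\ln^2N$. Combining these three bounds proves Eq. (6).
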